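\documentclass[a4paper,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ejem}[defin]{Example}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lema}[defin]{Lemma}
\newtheorem{coro}[defin]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A Short Proof of Stratified Reduction of Singularities]{A Short Proof of the Stratified Reduction of Singularities of Generalized Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molina-Samper, Palma-Márquez and Sanz-Sánchez proved that every non-zero germ of generalized analytic function becomes monomial with respect to the boundary after finitely many blowing-ups, each centered at the closure of a stratum of codimension two. The main obstacle is that every blowing-up requires a suitable global standard analytic structure. We give a short proof of their theorem, in which this structure is obtained by normalizing each coordinate of each chart separately. The normalized charts turn out to be analytically compatible, so there is no extension problem to solve.
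\end{abstract}

\maketitle

\section{Introduction}

Generalized analytic functions are, locally, sums of convergent power series in which the variables defining the boundary may carry non-negative real exponents. These series were studied by van den Dries and Speissegger \cite{DS}. The corresponding manifolds were introduced by Martín Villaverde, Rolin and Sanz Sánchez \cite{MRS}, who proved a monomialization theorem by means of local blowing-ups.

Blowing-ups with closed centers are harder to handle. To blow up a generalized analytic manifold, one first chooses a \emph{standardization}, that is, an atlas whose changes of coordinates are analytic in the usual sense. Such an atlas need not exist \cite[Example 3.20]{MRS}, and when it exists the blowing-up depends on it. Thus a reduction procedure has to supply, at each step, a standardization that makes the function simpler.

A generalized analytic manifold is stratified by the number of boundary coordinates that vanish at a point. A generalized analytic function $f$ is of \emph{stratified monomial type} if each point is the center of a chart $(\mathbf y,\mathbf x)$ in which the stratum of the point is $\{\mathbf x=0\}$ and
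$$
f=\mathbf x^\alpha\,U(\mathbf y,\mathbf x),\qquad U(\mathbf y,0)\not\equiv0,
$$
where $U$ is generalized analytic and the entries of $\alpha$ are non-negative real numbers. Our purpose is to give a short proof of the following result of Molina-Samper, Palma-Márquez and Sanz-Sánchez \cite[Theorem 1.1]{MPS}.

\begin{teo}[Stratified Reduction of Singularities]\label{th:main}
Let $f$ be a generalized analytic function on a generalized analytic manifold $\cM=(M,\cG_M)$, and let $p\in M$ be a point at which the germ of $f$ is not zero. There are an open neighborhood $V_p$ of $p$ and a finite sequence of blowing-ups
$$
\cM_r\xrightarrow{\pi_{r-1}}\cM_{r-1}\xrightarrow{\pi_{r-2}}\cdots\xrightarrow{\pi_1}\cM_1\xrightarrow{\pi_0}\cM_0=(V_p,\cG_M|_{V_p})
$$
such that $f\circ\pi_0\circ\cdots\circ\pi_{r-1}$ is of stratified monomial type and each $\pi_j$ is centered at the closure of a codimension two stratum of $\cM_j$.
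\end{teo}

The three-dimensional case, with a different choice of centers, is due to Palma-Márquez \cite{Pal}. The general proof in \cite{MPS} develops a category of monomial manifolds. Exponents are transported between corner points along paths of edges, and the resulting compatibility equations are solved in order to classify monomial standardizations and to extend local ones. This yields a principalization theorem for monomial ideal sheaves. It is applied to an ideal attached to $f$, first at corner points and then, through a product construction, at arbitrary points.

We replace that machinery by one observation. In the charts that occur, the initial boundary coordinates $\mathbf z$ are monomials in the current ones $\mathbf x$. Hence each $x_i$ has a \emph{weight}, the vector of its exponents in $\mathbf z$, and raising $x_i$ to a power rescales this vector. \emph{If the length of each weight is fixed by a rule that depends only on its direction, then the atlas is a standardization} (Proposition~\ref{prop:standard}). Given a quotient $\mathbf z^\ell$ of two monomials, we use the rule that makes every exponent of $\mathbf z^\ell$ equal to $1$, $0$ or $-1$. An ordinary blowing-up then separates a zero of $\mathbf z^\ell$ from a pole, and creates neither. Repeating this orders the monomials of $f$ by divisibility, and the theorem follows.

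The plan of comparing monomials two at a time, and of counting the codimension two strata where their exponents differ in opposite directions, is taken from \cite{MPS}. It has antecedents in \cite[Lemma 4.10]{DS} and in Goward's algorithm \cite{Gow}. Weights, and the effect of a blowing-up on them, belong to the usual toric dictionary \cite{Ful}; see Kottke and Melrose \cite{KM} for manifolds with corners, and Pir and Sottile \cite{PS} for real exponents. Our contribution is the direct construction of the standardizations and the shortening that it allows. The only results we use are the foundational facts from \cite{DS,MRS} recalled below.

Section 2 contains these facts and the initial expression of $f$. In Section 3 we construct the standardizations. In Section 4 we perform the blowing-ups and prove Theorem~\ref{th:main}.

\section{Preliminaries}

We follow the definitions of \cite{MRS}, in the form given in \cite[Section 2]{MPS}. We put $\R_+=[0,\infty)$, and we write $\lambda\leq_d\mu$ when $\lambda_i\leq\mu_i$ for every $i$.

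\subsection{Generalized Analytic Functions and Manifolds}
A \emph{convergent mixed series} in $\mathbf y=(y_1,\ldots,y_k)$ and $\mathbf z=(z_1,\ldots,z_e)$ is a real series $\sum s_{\nu\mu}\mathbf y^\nu\mathbf z^\mu$ that converges absolutely at some point with positive coordinates, where $\nu\in\mathbb N^k$ and $\mu$ ranges over a product of $e$ well-ordered subsets of $\R_+$. Any subset of such a product has finitely many minimal elements for $\leq_d$, and each of its elements lies above one of them \cite[Lemma 4.2]{DS}.

A function on an open subset of $\R^k\times\R_+^e$ is \emph{generalized analytic} if near each point it is the sum of a convergent mixed series centered at that point, real exponents being allowed only in those $z_i$ that vanish there. The sum of a convergent mixed series is generalized analytic near the origin. A \emph{generalized analytic manifold} $\cN=(N,\cG_N)$ is a second countable Hausdorff space with a sheaf of continuous functions, locally isomorphic to these models. Replacing a coordinate $z_i$ by $z_i^c$, with $c>0$, turns a chart into another chart.

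The number $d(q)$ of coordinates $z_i$ that vanish at a point $q$ does not depend on the chart \cite{MRS}. The \emph{strata} of codimension $j$ are the connected components of $\{d=j\}$, and $\partial N=\{d>0\}$. Generalized analytic functions restrict to ordinary analytic functions on the strata.

\subsection{Standardizations and Blowing-ups}\label{sec:blowup}
A function on an open subset of $\R^k\times\R_+^e$ is \emph{standard analytic} if it extends analytically to a neighborhood in $\R^{k+e}$ of each point. Standard analytic changes of coordinates preserve generalized analytic functions, so a standard analytic manifold with corners has a generalized structure with the same charts, its \emph{enrichment} \cite[Proposition 3.17]{MRS}. A \emph{standardization} $\cO$ of $\cN$ is a standard structure on $N$ whose enrichment is $\cN$. Any atlas of $\cN$ with standard analytic changes of coordinates defines one.

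Let $Y\subset N$ be closed, connected, and locally a coordinate subspace in charts of $\cO$. The \emph{blowing-up} $\pi:\cN'\to\cN$ with center $(Y,\cO)$ is the morphism induced on the enrichments by the usual real blowing-up of $(N,\cO)$ along $Y$ \cite{MRS}. We need only two of its properties.
\begin{itemize}
\item[(B1)] If $E=\pi^{-1}(Y)$, then $\pi$ is an isomorphism from $N'\setminus E$ onto $N\setminus Y$.
\item[(B2)] Suppose that $(\mathbf y,\mathbf x)$ is a chart of $\cO$ mapping $W$ onto $\R^k\times\R_+^e$, with $Y\cap W=\{x_i=x_j=0\}$ and $i\neq j$. Then $\pi^{-1}(W)$ is covered by two charts $(\mathbf y,\mathbf x')$ onto $\R^k\times\R_+^e$. In the first one, $E=\{x_i'=0\}$ and $\pi$ is given by
$$
x_j=x_i'x_j',\qquad x_m=x_m'\quad(m\neq j).
$$
The second one is obtained by exchanging $i$ and $j$.
\end{itemize}

\subsection{Finite Presentation of a Germ}
Let $f$ and $p$ be as in Theorem~\ref{th:main}. From now on, $e=d(p)$, $k=\dim M-e$, and $\X=\R^k\times\R_+^e$, with coordinates $(\mathbf y,\mathbf z)$.

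\begin{lema}\label{lem:presentation}
There is a chart centered at $p$, mapping a neighborhood $V_p$ onto $\X$, in which
\begin{equation}\label{eq:presentation}
f=\sum_{\lambda\in\Delta}\mathbf z^\lambda A_\lambda(\mathbf y,\mathbf z),\qquad A_\lambda(\mathbf y,0)\not\equiv0,
\end{equation}
where $\Delta\subset\R_+^e$ is finite and non-empty, and each $A_\lambda$ is generalized analytic on $\X$.
\end{lema}

\begin{proof}
Expand $f=\sum_\mu a_\mu(\mathbf y)\mathbf z^\mu$ in any chart centered at $p$, omitting the terms with $a_\mu=0$. Let $\Delta$ be the finite set of minimal exponents $\mu$. For each exponent $\mu$, choose $\lambda(\mu)\in\Delta$ with $\lambda(\mu)\leq_d\mu$, and put
$$
A_\lambda=\sum_{\lambda(\mu)=\lambda}a_\mu(\mathbf y)\mathbf z^{\mu-\lambda}.
$$
These are convergent mixed series with $A_\lambda(\mathbf y,0)=a_\lambda(\mathbf y)$. Thus \eqref{eq:presentation} holds on some box $(-\rho,\rho)^k\times[0,\rho)^e$. The substitution $t\mapsto(2\rho/\pi)\arctan t$ in every coordinate identifies $\X$ with this box. It is standard analytic with standard analytic inverse, and it multiplies each $\mathbf z^\lambda$ by a positive analytic function, which we absorb into $A_\lambda$.
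\end{proof}

\section{Toric Charts and Their Standardizations}

In this section we describe the charts that appear in the reduction process, and we show that rescaling their coordinates produces standardizations.

\subsection{Toric Charts}
Let $\sigma:\cN\to\X$ be a morphism of generalized analytic manifolds. We keep the names $\mathbf y$ and $\mathbf z$ for the pull-backs by $\sigma$ of the coordinates of $\X$.

\begin{defin}
A \emph{toric chart} for $\sigma$ is a chart of $\cN$ of the form $(\mathbf y,\mathbf x)$, mapping an open set $W$ onto $\X$, such that
\begin{equation}\label{eq:toric}
\mathbf z^\lambda=\prod_{i=1}^e x_i^{\langle\lambda,v_i\rangle}\qquad\text{for all }\lambda\in\R_+^e,
\end{equation}
where $v_1,\ldots,v_e\in\R_+^e$ form a basis of $\R^e$. We call $v_i$ the \emph{weight} of $x_i$. The morphism $\sigma$ is \emph{toric} if $\cN$ has a finite atlas of toric charts.
\end{defin}

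The identity of $\X$ is toric. For any toric morphism we have $\partial N=\{z_1\cdots z_e=0\}$. On $W\setminus\partial N$, Equation \eqref{eq:toric} holds for all $\lambda\in\R^e$, and it can be written as
\begin{equation}\label{eq:log}
(\log z_1,\ldots,\log z_e)=\sum_{i=1}^e(\log x_i)\,v_i.
\end{equation}

The domain $W$ is the disjoint union of the \emph{faces}
$$
W_I=\{x_i=0\text{ for }i\in I,\ \ x_i>0\text{ for }i\notin I\},\qquad I\subset\{1,\ldots,e\}.
$$
Each face $W_I$ is connected and open in $\{d=\#I\}$, so it is an open subset of a stratum. In particular, if $\sigma$ is toric then $\cN$ has finitely many strata.

\subsection{Normalized Atlases}
Fix $\ell\in\R^e$. A non-zero vector $v\in\R^e$ is \emph{$\ell$-normalized} if
$$
\langle\ell,v\rangle=\pm1,\qquad\text{or}\qquad\langle\ell,v\rangle=0\ \text{ and }\ \|v\|=1.
$$
Every half-line $\R_{>0}v$ contains exactly one such vector. Replacing $x_i$ by $x_i^c$ in a toric chart gives a toric chart in which $v_i$ is replaced by $v_i/c$. By doing this for each coordinate of each chart, we see that \emph{every toric morphism has a finite toric atlas whose weights are all $\ell$-normalized}. Such an atlas will be called $\ell$-normalized.

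\begin{prop}\label{prop:standard}
Let $\mathfrak a$ be an $\ell$-normalized atlas for a toric morphism $\sigma:\cN\to\X$.
\begin{enumerate}
\item[a)] For $q\in N$, the set $w(q)=\{v_i:\ x_i(q)=0\}$ is the same in all the charts of $\mathfrak a$ that contain $q$.
\item[b)] The atlas $\mathfrak a$ defines a standardization of $\cN$.
\item[c)] The map $w$ is constant on each stratum $S$. If $W$ is the domain of a chart of $\mathfrak a$, then either $\overline S\cap W=\emptyset$, or there is a set $I$ with
$$
S\cap W=W_I,\qquad\overline S\cap W=\{x_i=0\text{ for }i\in I\}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
a) Let $(\mathbf y,\mathbf x)$ and $(\mathbf y,\mathbf x')$ be two charts of $\mathfrak a$ containing $q$, with weights $v_i$ and $v_j'$. Put $I=\{i:x_i(q)=0\}$ and $I'=\{j:x_j'(q)=0\}$, and write $v_i=\sum_jc_{ij}v_j'$. Comparing \eqref{eq:log} in the two charts, we obtain
\begin{equation}\label{eq:change}
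x_j'=\prod_{i=1}^e x_i^{c_{ij}}
\end{equation}
at the interior points near $q$. Take $i\in I$. Starting from an interior point close to $q$, let $x_i$ tend to $0$ while the other coordinates of the first chart stay fixed. Every $x_j'$ remains bounded, so $c_{ij}\geq0$. If $j\notin I'$, then $1/x_j'$ remains bounded too, so $c_{ij}=0$. Therefore $v_i$ lies in the convex cone spanned by $\{v_j'\}_{j\in I'}$.

By symmetry, $\{v_i\}_{i\in I}$ and $\{v_j'\}_{j\in I'}$ span the same convex cone. Both families are linearly independent, so each consists of one vector on each extremal ray of this cone. As the vectors are $\ell$-normalized, the two families coincide.

b) By a), for $i\in I$ the vector $v_i$ is one of the $v_j'$, and hence $c_{ij}\in\{0,1\}$ for all $j$. For $i\notin I$ we have $x_i(q)>0$. So the right-hand side of \eqref{eq:change} is standard analytic at $q$, and by continuity \eqref{eq:change} holds in a whole neighborhood of $q$. The coordinates $\mathbf y$ are common to both charts. Thus all changes of coordinates in $\mathfrak a$ are standard analytic.

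c) The map $w$ is constant on faces, so it is locally constant, and hence constant, on $S$. It takes different values on different faces of $W$. Therefore $S\cap W$ is empty or a single face. Since $W$ is open, $\overline S\cap W$ is the closure of $S\cap W$ in $W$.
\end{proof}

\begin{ejem}
The blowing-up of the origin of $\R_+^2$ has two toric charts, given by $\mathbf z=(s,st)$ and $\mathbf z=(s't',t')$. The coordinates $s$ and $t'$ define the exceptional divisor, and both have weight $(1,1)$. The rescaled coordinates $(u,v)=(s^a,t^b)$ and $(u',v')=((s')^{b'},(t')^{a'})$ are related by
$$
u'=v^{-b'/b},\qquad v'=u^{a'/a}\,v^{a'/b}\qquad\text{on }\{v>0\}.
$$
This is a standard analytic change of coordinates exactly when $a=a'$, that is, when $u$ and $v'$ have the same weight. Irrational powers of $v$ do no harm, because $v$ does not vanish on the overlap.
\end{ejem}

\section{Stratified Reduction of Singularities via Elimination of Indeterminacies}

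We first treat a single quotient of monomials, and then we apply the result to the monomials in \eqref{eq:presentation}.

\subsection{Elimination of Indeterminacies}
Let $\sigma:\cN\to\X$ be toric and let $\ell\in\R^e$. The function $\mathbf z^\ell$ is defined and positive on $N\setminus\partial N$. We say that $q\in N$ is an \emph{indeterminacy point} of $\mathbf z^\ell$ if neither $\mathbf z^\ell$ nor $\mathbf z^{-\ell}$ is bounded near $q$. By \eqref{eq:toric}, in any toric chart containing $q$ this is equivalent to the existence of indices $i,j$ with
\begin{equation}\label{eq:indet}
x_i(q)=x_j(q)=0,\qquad\langle\ell,v_i\rangle>0>\langle\ell,v_j\rangle.
\end{equation}
By Proposition~\ref{prop:standard}\,c), the indeterminacy points form a union of strata. Let $b_\ell(\sigma)$ be the number of these strata that have codimension two. If \eqref{eq:indet} holds at some point, then it holds on the face $W_{\{i,j\}}$. Hence $b_\ell(\sigma)=0$ if and only if $\mathbf z^\ell$ has no indeterminacy points.

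\begin{prop}\label{prop:step}
If $b_\ell(\sigma)>0$, there is a blowing-up $\pi:\cN'\to\cN$, centered at the closure of a codimension two stratum, such that $\sigma\circ\pi$ is toric and $b_\ell(\sigma\circ\pi)=b_\ell(\sigma)-1$.
\end{prop}

\begin{proof}
Let $S$ be a codimension two stratum of indeterminacy points. Take an $\ell$-normalized atlas $\mathfrak a$, and let $\cO$ be the standardization that it defines. By Proposition~\ref{prop:standard}\,c) and \eqref{eq:indet}, in each chart of $\mathfrak a$ that meets $\overline S$ we have
$$
\overline S\cap W=\{x_i=x_j=0\},\qquad\langle\ell,v_i\rangle=1,\quad\langle\ell,v_j\rangle=-1,
$$
for some $i,j$. So we can perform the blowing-up $\pi$ with center $(\overline S,\cO)$. Put $E=\pi^{-1}(\overline S)$.

A chart of $\mathfrak a$ that misses $\overline S$ lifts to a toric chart, by (B1). A chart that meets $\overline S$ gives the two charts of (B2). Substituting $x_j=x_i'x_j'$ in \eqref{eq:toric}, we see that the first one is toric, with $v_i$ replaced by $v_i+v_j$ and the other weights unchanged. The same holds for the second one, with $i$ and $j$ exchanged. Thus $\sigma\circ\pi$ is toric.

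In both charts, the coordinate that defines $E$ has weight $v_i+v_j$, and
$$
\langle\ell,v_i+v_j\rangle=0.
$$
Therefore \eqref{eq:indet} cannot hold at a point of $E$ where only two of the coordinates $\mathbf x'$ vanish.

Let $B\subset N$ and $B'\subset N'$ be the sets of indeterminacy points of $\mathbf z^\ell$ at which $d=2$. They have $b_\ell(\sigma)$ and $b_\ell(\sigma\circ\pi)$ connected components, respectively. We have just shown that $B'\cap E=\emptyset$. By (B1), $\pi$ maps $B'$ homeomorphically onto $B\setminus\overline S$. This set equals $B\setminus S$, because $d\geq3$ on $\overline S\setminus S$. Since $S$ is a connected component of $B$, the number of components drops by one.
\end{proof}

\begin{coro}\label{cor:elimination}
Let $L\subset\R^e$ be finite. There is a toric morphism $\sigma:\cN\to\X$, composed of finitely many blowing-ups centered at closures of codimension two strata, such that no $\mathbf z^\ell$ with $\ell\in L$ has an indeterminacy point in $N$.
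\end{coro}

\begin{proof}
Start with the identity of $\X$. Take the elements $\ell\in L$ one after another, and for each of them apply Proposition~\ref{prop:step} until $b_\ell=0$. A later blowing-up $\pi$ does not undo an earlier step: if $\mathbf z^\ell$ or $\mathbf z^{-\ell}$ is bounded near $\pi(q)$, then its pull-back is bounded near $q$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Identify $V_p$ with $\X$ by Lemma~\ref{lem:presentation}, and let $\sigma:\cN\to\X$ be given by Corollary~\ref{cor:elimination} for
$$
L=\{\lambda-\mu:\ \lambda,\mu\in\Delta\}.
$$
It remains to show that $f\circ\sigma$ is of stratified monomial type. Fix $q\in N$ and a toric chart $(\mathbf y,\mathbf x)$ whose domain $W$ contains $q$. For $\lambda\in\Delta$, put
$$
\alpha(\lambda)=(\langle\lambda,v_1\rangle,\ldots,\langle\lambda,v_e\rangle)\in\R_+^e,
$$
so that $\mathbf z^\lambda=\mathbf x^{\alpha(\lambda)}$ on $W$. These vectors are pairwise distinct, because the weights form a basis. The origin of the chart is not an indeterminacy point of any $\mathbf z^{\lambda-\mu}$, so by \eqref{eq:indet} they are totally ordered by $\leq_d$. Let $\alpha=\alpha(\lambda_0)$ be the least one. Then, on $W$,
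$$
f\circ\sigma=\mathbf x^\alpha U,\qquad U=\sum_{\lambda\in\Delta}\mathbf x^{\alpha(\lambda)-\alpha}\,(A_\lambda\circ\sigma),
$$
and $U$ is generalized analytic. On $\{\mathbf x=0\}$ the terms with $\lambda\neq\lambda_0$ vanish. Moreover $\mathbf z=0$ there, because the weights span $\R^e$ and so each $z_j$ contains a positive power of some $x_i$. Hence
$$
U(\mathbf y,0)=A_{\lambda_0}(\mathbf y,0)\not\equiv0.
$$

Let $W_I$ be the face containing $q$. Its closure contains $\{\mathbf x=0\}$, so by continuity $U$ does not vanish identically on $W_I$. As $W_I$ is connected and $U|_{W_I}$ is analytic, the germ of $U|_{W_I}$ at $q$ is not zero. Now write
$$
f\circ\sigma=\Big(\prod_{i\in I}x_i^{\alpha_i}\Big)\,\widetilde U,\qquad\widetilde U=U\prod_{i\notin I}x_i^{\alpha_i}.
$$
Near $q$, the stratum of $q$ is $\{x_i=0\text{ for }i\in I\}$, and the coordinates $x_i$ with $i\notin I$ are positive. So $\widetilde U$ is generalized analytic, and its restriction to that stratum has a non-zero germ at $q$. After translating $\mathbf y$ and the $x_i$ with $i\notin I$ to center the chart at $q$, this is the required expression. \qed

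\end{document}
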